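\documentclass[letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\List}{\mathbf{List}}
\newcommand{\Trial}{\mathbf{Trial}}
\newcommand{\Estimate}{\mathbf{Estimate}}
\newcommand{\Count}{\mathbf{Count}}

\title{Output-sensitive approximate counting via an unbiased estimator,\\
or: How to charge a hyperedge to its emptiest box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Censor-Hillel, Even and Vassilevska Williams [STOC 2025] proved that the number
$m$ of hyperedges in an implicit $k$-partite hypergraph can be approximated with
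polylogarithmically many detection queries, each of which spans roughly a $1/m$
fraction of all $k$-tuples of vertices. Their algorithm nests two recursions and
ends with a call to an earlier approximate counting algorithm.

We give a short, self-contained proof of their theorem. Our algorithm repeats
one three-step experiment whose expectation is exactly $m$, and a double
counting argument bounds its variance. The bounds improve as well. For a
$(1\pm\eps)$-approximation on $n$ vertices, the number of queries falls from
$(k\log n)^{O(k^3)}/\eps^{2k}$ to $(k\log n)^{O(k)}/\eps^2$, and the fraction
of tuples in a query is at most $1/m$, with no additional factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Counting the solutions of a problem approximately is often little harder than
deciding whether there is one. For problems such as $k$-clique and $k$-sum, the
solutions form the hyperedges of a $k$-partite hypergraph $G$, and a decision
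algorithm serves as a \emph{hyperedge oracle}: given a vertex set $U$, it tells
whether $U$ contains a hyperedge. Extending work of Dell and Lapinskas
\cite{DL21}, Dell, Lapinskas and Meeks \cite{DLM22} showed that
$(k\log n)^{O(k)}/\eps^2$ such queries give a $(1\pm\eps)$-approximation of the
number of hyperedges.

Their queries may be as large as $G$ itself, even when solutions are plentiful.
Output-sensitive algorithms, which speed up as the number of solutions grows,
were found for triangles by T\v{e}tek \cite{Tet22} and for cycles by
Censor-Hillel, Even and Vassilevska Williams \cite{CEV24}. The latter authors
then gave a general reduction. If the parts of $G$ are $V_1,\ldots,V_k$, they
define the \emph{measure} of a vertex set $U$ as
$\mu(U)=\prod_{i=1}^k|U\cap V_i|$, and prove the following.

\begin{theorem}[{\cite[Main Theorem]{CEV25}}]\label{thm:cev}
Consider a $k$-partite hypergraph on $n$ vertices
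$V=V_1\sqcup\cdots\sqcup V_k$, with an unknown number $m$ of hyperedges. Given
$V$ and a hyperedge oracle, a randomized algorithm can compute
$\hat m=(1\pm\eps)m$ with probability at least $1-1/n^4$, using at most $T$
queries of measure at most $R$, where
\[
T=\frac{(k\log n)^{O(k^3)}}{\eps^{2k}},\qquad
R=\frac{\mu(V)}{m}\cdot\frac{(k\log n)^{O(k^3)}}{\eps^{2k}}.
\]
\end{theorem}

The algorithm behind Theorem~\ref{thm:cev} first identifies the vertices of
large degree. It estimates each of their degrees by running the whole algorithm
on a $(k-1)$-partite hypergraph. It then deletes these vertices, subsamples the
rest and recurses, until the counting algorithm of \cite{DLM22} can take over.
The analysis follows the error, the failure probability and the measure through
both recursions. We know of no other proof, and this leads to our question.

\begin{center}
\emph{Can $m$ be estimated directly from a few random sets of small measure?}
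\end{center}

\subsection{Our results.}

We show that it can, and obtain Theorem~\ref{thm:cev} with smaller values of
$T$ and $R$.

\begin{theorem}[Main Theorem]\label{thm:main}
Consider a $k$-partite hypergraph on $n\ge2$ vertices
$V=V_1\sqcup\cdots\sqcup V_k$, with an unknown number $m$ of hyperedges, and let
$\eps\in(0,1]$. Given $V$ and a hyperedge oracle, the randomized algorithm
$\Count$ always makes at most
\[
T=O\!\left(\frac{4^kk^2\log^{2k+1}(2n)}{\eps^2}\right)
\]
queries. With probability at least $1-1/n^4$, its output satisfies
$|\hat m-m|\le\eps m$ and all its queries have measure at most $R=\mu(V)/m$.
\end{theorem}

The constant in the $O(\cdot)$ is absolute, and $R=\infty$ if $m=0$. The bound
on the measure holds with high probability, as it does in the proof of
Theorem~\ref{thm:cev} in \cite[Section~4]{CEV25}. Appendix~\ref{app:sure} shows
that this is unavoidable.

The complete proof is in Sections~\ref{sec:prelim}--\ref{sec:trial}. Its only
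outside ingredients are the inequalities of Markov, Chebyshev and Hoeffding. It
does not distinguish heavy vertices from light ones, does not estimate degrees,
and does not call another counting algorithm.

\paragraph{Additional Related Work.}
Our estimator is modelled on the average degree estimator of Eden, Ron and
Seshadhri \cite{ERS19}; see also \cite[Section~5]{Ses15}. That estimator picks a
random vertex and a random edge at it, and returns a multiple of the degree if
the vertex is the endpoint of smaller degree. Its variance is governed by the
sum $\sum_{uv}\min\{\deg u,\deg v\}$ of Chiba and Nishizeki \cite{CN85}. We let
random sets around a hyperedge play the role of its endpoints. Counting each
element in just one of the sets that contain it goes back to Karp and Luby
\cite{KL83}.

Sampling the parts at different rates, and trying all powers of two for these
rates, is taken from \cite{BHRRS20,DLM22,CEV24,CEV25}. Our
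Lemma~\ref{lem:shape} takes the place of the Sampling Lemma of \cite{CEV25},
which says that some choice of rates is likely to capture a hyperedge. The
framework of \cite{CEV25} has since been refined for induced diamonds and
$4$-sum \cite{CEVW26}. Listing by halving, taking medians \cite{JVV86} and
searching geometrically for $m$ are standard.

For general $k$-uniform hypergraphs with a colorful oracle and no limit on the
measure, $O_k(\eps^{-2}\log^{3k+5}n)$ queries are known to suffice
\cite{BBGM24}, and $\Omega_k((\log n/\log\log n)^{k-3})$ are necessary
\cite{DLM24}. For comparison, Appendix~\ref{app:fewer} shows that a small change
to our algorithm gives $T=O_k(\eps^{-2}\log^{k+2}n\log\log n)$.

\subsection{Technical Overview}

\paragraph{Random Boxes.}
A query is a \emph{box} $U_1\times\cdots\times U_k$, and its \emph{shape} is the
list of its side lengths. A random box of measure about $\mu(V)/m$ contains
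about one hyperedge on average, whatever its shape, so its hyperedges are cheap
to list. Their rescaled number is an unbiased estimate of $m$, but the variance
may be huge. If $k=2$ and $G$ is a star centered in $V_1$, a box usually misses
the center unless it includes much of $V_1$. A star centered in $V_2$ needs the
opposite shape, and $G$ may contain both stars.

\paragraph{The Estimator.}
We let each hyperedge choose its own shape. Draw around a hyperedge $e$ one
random box of every shape, and charge $e$ to the box with the fewest hyperedges.
Every hyperedge is charged exactly once, so the resulting estimator is unbiased.
Its second moment is proportional to $\sum_e\Exp{Z_e}$, where $Z_e$ is the
number of hyperedges in the box charged for $e$.

\paragraph{The Shape Lemma.}
To bound $Z_e$ it is enough to exhibit one good shape for $e$. Reveal a
uniformly random hyperedge one vertex at a time, and let $p_i(e)$ be the
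probability that the $i$-th vertex agrees with $e$, given that the earlier ones
do. We take the box whose $i$-th side is about a $p_i(e)$ fraction of $V_i$.
These fractions multiply to $1/m$, so the measure is right. They are conditional
probabilities, so they sum to $1$ over the choices of the $i$-th vertex. This
gives $\sum_e\Exp{Z_e}\le2^km$. The algorithm never needs to know the $p_i(e)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are to base $2$, and $1$ counts as a power of two. Write $n_i=|V_i|$
and $N=\mu(V)=\prod_in_i$. If a part is empty then $m=0$, so we assume that all
$n_i\ge1$; in particular $k\le n$. We regard the set $E$ of hyperedges as a
subset of $V_1\times\cdots\times V_k$.

A \emph{box} is a product $B=U_1\times\cdots\times U_k$ with $U_i\subseteq V_i$,
and $m(B)=|E\cap B|$. Querying $B$ means querying the set $\bigcup_iU_i$, which
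has measure $|B|$. The answer tells whether $m(B)>0$.

A \emph{shape} is a vector $s=(s_1,\ldots,s_k)$ of powers of two with
$1\le s_i\le n_i$. For a power of two $M$, let $\Sh_M$ be the set of shapes with
$\prod_is_i=M$. The first $k-1$ entries determine the last, so
\[
|\Sh_M|\le L:=\log^{k-1}(2n).
\]
Any shape with product at least $M$ can be turned into a member of $\Sh_M$ by
repeatedly halving entries that exceed $1$. Starting from the largest shape, we
see that $\Sh_M\ne\emptyset$ when $M\le\max\{1,N/2^k\}$.

In a \emph{random box of shape $s$}, the sides $U_i$ are independent, and $U_i$
is a uniformly random subset of $V_i$ of size $s_i$. If $s\in\Sh_M$, this box
contains any given tuple with probability $M/N$. Conditioned on containing the
tuple $e$, it is called a \emph{random box of shape $s$ around $e$}, and is
denoted by $B_{s,e}$. The sides of $B_{s,e}$ are still independent: $U_i$
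consists of $e_i$ and a uniformly random set of $s_i-1$ other vertices of $V_i$.

\subsection{Tools}

\begin{claim}\label{clm:list}
Let $B$ be a box whose shape is in $\Sh_M$, and let $c\in\{1,2,\ldots,\infty\}$.
There is a procedure $\List(B,c)$ that reports $c'=\min\{c,m(B)\}$ distinct
hyperedges of $B$ and makes at most $1+2c'\log M$ queries, all on boxes
contained in $B$.
\end{claim}

\begin{proof}
Halving one side at a time splits $B$ into a binary tree of boxes of depth
$\log M$, whose leaves are single tuples. Search it depth first. Query each box
that is reached, and enter it only if it contains a hyperedge. Report every leaf
entered, and stop after $c$ reports. Each internal box entered is an ancestor of
a reported leaf, so there are at most $c'\log M$ of them. Every query except the
first is on one of the two children of such a box.
\end{proof}

We use Hoeffding's inequality \cite{Hoe63} in the following form. If each of $b$
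independent events has probability at most $1/4$, then the probability that at
least half of them occur is at most $\exp(-b/8)$.

\section{The Algorithm for a Given Guess}\label{sec:guess}

\paragraph{Organization.}
In this section we are given a guess $g\ge m$, and we estimate $m$ up to a small
multiple of $g$. Section~\ref{sec:main} removes the need for the guess.
Section~\ref{sec:trial} supplies the procedure $\Trial$, on which everything
rests.

\begin{theorem}[Estimating with a guess]\label{thm:guess}
For $1\le g\le N$, the algorithm $\Estimate(g)$ makes
$O(4^kkL^2\eps^{-2}\log^2n)$ queries, each of measure at most $N/g$. If
$m\le g$, then with probability at least $1-1/n^6$ its output $y$ satisfies
$|y-m|\le\eps g/8$.
\end{theorem}

\begin{lemma}[Guarantees for $\Trial$]\label{lem:trial}
For $1\le g\le N$, the procedure $\Trial(g)$ makes only queries of measure at
most $N/g$. If $m\le g$, then its expected number of queries is at most
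$Q:=5kL\log n$, and its output $X$ satisfies
\[
\Exp{X}=m,\qquad \Exp{X^2}\le2\cdot4^kLg^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:guess} using Lemma~\ref{lem:trial}]
Let $r=\lceil2^{10}4^kL/\eps^2\rceil$, and let $b$ be the least odd integer with
$b\ge48\log n$.

\begin{mdframed}[frametitle={The algorithm $\Estimate(g)$}]
Run $b$ independent batches and return the median of their values. The value of
a batch is the average of $r$ independent runs of $\Trial(g)$. A batch that
needs more than $8rQ$ queries is cut off at that point and has value $0$.
\end{mdframed}

There are at most $8brQ$ queries, which is the stated bound. Suppose $m\le g$,
and consider a batch that is allowed to run to its end. By Markov's inequality,
it needs more than $8rQ$ queries with probability at most $1/8$. By Chebyshev's
inequality, its average differs from $m$ by more than $\eps g/8$ with
probability at most
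\[
\frac{2\cdot4^kLg^2}{r\,(\eps g/8)^2}\le\frac18.
\]
So the value of an actual batch lies outside $m\pm\eps g/8$ with probability at
most $1/4$. The median lies outside this interval only if at least half of the
values do, which has probability at most $\exp(-b/8)\le1/n^6$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{mdframed}[frametitle={The algorithm $\Count$}]
For $g=N,N/2,N/4,\ldots$, as long as $g\ge1$: compute $y\gets\Estimate(g)$, and
if $y\ge g/4$, output $y$ and stop. If no guess leads to an output, output $0$.
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:guess}]
There are at most $1+k\log n\le n^2$ guesses. Multiplying $1+k\log n$ by the
query bound of Theorem~\ref{thm:guess} gives $T$. By a union bound, with
probability at least $1-1/n^4$, every call with $g\ge m$ returns a value
$y=m\pm\eps g/8$. Assume that this happens.

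The first guess is $N\ge m$. Consider any guess $g\ge m$ that is tried.
\begin{itemize}
\item If $y\ge g/4$, then $m\ge g/4-g/8=g/8$, so the output satisfies
$|y-m|\le\eps g/8\le\eps m$.
\item If $y<g/4$, then $m<g/4+g/8<g/2$. So the next guess is again at least $m$.
If there is no next guess, then $m<g/2<1$ and the output $0$ is exact.
\end{itemize}
Thus the output is correct, and every guess tried is at least $m$. Each query
therefore has measure at most $N/g\le N/m$.
\end{proof}

\section{Implementing the $\Trial$ Procedure}\label{sec:trial}

Given $g\in[1,N]$, let $M$ be the largest power of two that is at most
$\max\{1,N/(2^kg)\}$. Then $\Sh_M\ne\emptyset$, and
\begin{equation}\label{eq:M}
M\le\frac Ng,\qquad A:=|\Sh_M|\cdot\frac NM\le2^{k+1}Lg.
\end{equation}
Given one box for each shape in $\Sh_M$, the \emph{winner} is the shape whose
box contains the fewest hyperedges. Ties go to the lexicographically first
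shape.

\begin{mdframed}[frametitle={The procedure $\Trial(g)$}]
\begin{enumerate}
\item Choose $s\in\Sh_M$ uniformly, and draw a random box $B_s$ of shape $s$.
Find its hyperedges with $\List(B_s,\infty)$. If there are none, return $0$.
\item Choose a hyperedge $e$ of $B_s$ uniformly. For each other shape
$t\in\Sh_M$, independently draw a random box $B_t$ of shape $t$ around $e$.
\item If $s$ is the winner, return $A\cdot m(B_s)$. Otherwise return $0$.
\end{enumerate}
\end{mdframed}

To carry out Step~3 we run $\List(B_t,m(B_s)+1)$ for each $t\ne s$. This shows
whether $m(B_t)$ is smaller than, equal to, or larger than $m(B_s)$. The
analysis needs one combinatorial fact, proved in Section~\ref{ssec:shape}.

\begin{lemma}[Shape Lemma]\label{lem:shape}
Let $m\ge1$, and let $M\le\max\{1,N/(2^km)\}$ be a power of two. There are
shapes $s(e)\in\Sh_M$, one for each $e\in E$, such that
\[
\sum_{e\in E}\Exp{m(B_{s(e),e})}\le2^km.
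\]
\end{lemma}

\subsection{Analyzing the Procedure}

\begin{proof}[Proof of Lemma~\ref{lem:trial} using Lemma~\ref{lem:shape}]
Every query lies inside a box of measure $M\le N/g$. Now suppose $m\le g$.

\emph{Queries.} The procedure calls $\List$ at most $L$ times, and each call
makes at most $1+2(m(B_s)+1)\log M$ queries by Claim~\ref{clm:list}. Since
$\Exp{m(B_s)}=mM/N\le1$, the expected total is at most
$L(1+4\log M)\le5kL\log n$.

\emph{Moments.} If $m=0$ then $X=0$, so let $m\ge1$. For each hyperedge $e$,
take independent random boxes $B_{t,e}$ around $e$, one for each $t\in\Sh_M$.
Let $w_e$ be their winner, and let $Z_e=\min_tm(B_{t,e})\ge1$.

Fix a shape $s$ and a hyperedge $e$. The probability that Step~1 chooses $s$ and
draws a box containing $e$ is $\frac1{|\Sh_M|}\cdot\frac MN=\frac1A$. Given
this, $B_s$ is distributed as $B_{s,e}$. Step~2 then chooses $e$ with
probability $1/m(B_s)$, and if it does, it draws the other boxes independently
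with the distributions of the $B_{t,e}$. Hence, for $j=1,2$,
\begin{equation}\label{eq:moments}
\Exp{X^j}
=\sum_{e\in E}\sum_{s\in\Sh_M}\frac1A\,
\Exp{\frac{\bigl(A\cdot m(B_{s,e})\bigr)^j}{m(B_{s,e})}\cdot\ind{w_e=s}}
=A^{j-1}\sum_{e\in E}\Exp{Z_e^{\,j-1}}.
\end{equation}
For $j=1$ this says that $\Exp X=m$. For $j=2$, note that Lemma~\ref{lem:shape}
applies because $m\le g$, and that $Z_e\le m(B_{s(e),e})$. With \eqref{eq:M} we
get $\Exp{X^2}\le A\cdot2^km\le2\cdot4^kLg^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shape}}\label{ssec:shape}

Let $E_j$ be the set of prefixes $(e_1,\ldots,e_j)$ of hyperedges, so that $E_0$
contains only the empty prefix and $E_k=E$. Let $d(x)$ be the number of
hyperedges with prefix $x$. For $x\in E_j$ and $1\le i\le j$, define
\[
p_i(x)=\frac{d(x_1,\ldots,x_i)}{d(x_1,\ldots,x_{i-1})}\in(0,1].
\]
This number depends only on $x_1,\ldots,x_i$, and
\begin{equation}\label{eq:p}
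\prod_{i=1}^kp_i(e)=\frac1m\quad\text{for }e\in E,\qquad
\sum_{v:\,(x,v)\in E_j}p_j(x,v)=1\quad\text{for }x\in E_{j-1}.
\end{equation}

\paragraph{Choosing the Shapes.}
Fix $e\in E$, and let $t_i$ be the largest power of two that is at most
$\max\{1,p_i(e)n_i\}$. Then $t$ is a shape and $t_i\ge p_i(e)n_i/2$, so
\eqref{eq:p} gives $\prod_it_i\ge\max\{1,N/(2^km)\}\ge M$. Halve entries of $t$
until the product is $M$, and let $s=s(e)$ be the result.

A given vertex of $V_i\setminus\{e_i\}$ lies in the $i$-th side of $B_{s,e}$
with probability at most $p_i(e)$. Indeed, this probability is $0$ if $s_i=1$.
Otherwise $s_i\le t_i\le p_i(e)n_i$, and the probability is
$(s_i-1)/(n_i-1)\le s_i/n_i\le p_i(e)$. As the sides are independent, every
$f\in E$ satisfies
\begin{equation}\label{eq:f}
\Pr\bigl[f\in B_{s(e),e}\bigr]\le\prod_{i=1}^k\bigl(p_i(e)+\ind{e_i=f_i}\bigr).
\end{equation}

\paragraph{Double Counting.}
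Now fix $f$ and sum \eqref{eq:f} over $e$, one coordinate at a time. Put
\[
W_j=\sum_{x\in E_j}\prod_{i=1}^j\bigl(p_i(x)+\ind{x_i=f_i}\bigr),
\]
so that $W_0=1$. For each $x\in E_{j-1}$, the last factors
$p_j(x,v)+\ind{v=f_j}$ of its extensions $(x,v)\in E_j$ sum to at most $2$, by
\eqref{eq:p}. Hence $W_j\le2W_{j-1}$, and
$\sum_{e\in E}\Pr[f\in B_{s(e),e}]\le W_k\le2^k$. Summing over $f$ gives
\[
\sum_{e\in E}\Exp{m(B_{s(e),e})}
=\sum_{f\in E}\sum_{e\in E}\Pr\bigl[f\in B_{s(e),e}\bigr]\le2^km.
\]
This proves Lemma~\ref{lem:shape}, and with it Theorem~\ref{thm:main}.\qed

\appendix

\section{The Measure Bound Cannot Hold with Certainty}\label{app:sure}

Neither appendix is used in the proof of Theorem~\ref{thm:main}. Here we show
that no algorithm with polylogarithmically many queries can meet the measure
bound of Theorem~\ref{thm:cev} with probability $1$.

\begin{claim}
Suppose that an algorithm makes at most $T$ queries and that, with probability
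$1$ on every input, they have measure at most $CN/m$. If $N\ge4CT$ and $\eps<1$,
then on some input it fails to output $(1\pm\eps)m$ with probability at least
$1/3$.
\end{claim}

\begin{proof}
Run the algorithm with $E=\emptyset$. Suppose that some sequence of queries has
positive probability and contains a query of measure above $2C$. The queries
before the first such query cover at most $2CT\le N/2$ tuples. Make all other
tuples hyperedges. On this new input the earlier answers do not change, so the
same query is made with positive probability. But now $CN/m\le2C$, a
contradiction.

So on the empty input the queries cover at most $N/2$ tuples. If we add one
uniformly random hyperedge, the run is unchanged with probability at least
$1/2$, whatever the random choices of the algorithm. If $\delta$ is the
worst-case failure probability, the algorithm then wrongly outputs $0$ with
probability at least $(1-\delta)/2$. Hence $\delta\ge(1-\delta)/2$, that is,
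$\delta\ge1/3$.
\end{proof}

\section{Saving a Factor of Almost $L$}\label{app:fewer}

In Step~3 of $\Trial$, examine the shapes $t\ne s$ in uniformly random order,
and return $0$ as soon as one of them beats $s$. The output does not change.

Let $\ell=|\Sh_M|$, and let $\rho_e(s)\in\{1,\ldots,\ell\}$ be the rank of $s$
when the shapes $t$ are sorted by $m(B_{t,e})$, with ties broken as before.
Exactly $\rho_e(s)-1$ of the other $\ell-1$ shapes beat $s$, so at most
$\ell/\rho_e(s)$ shapes are examined on average. Each costs at most
$5k\,m(B_s)\log n$ queries, since $m(B_s)\ge1$. The factor $m(B_s)$ cancels
against the probability of choosing $e$ in Step~2. Conditioning as in
\eqref{eq:moments}, the expected number of queries in Step~3 for $m\le g$ is
therefore at most
\[
\sum_{e\in E}\sum_{s\in\Sh_M}\frac1A\,\Exp{\frac{\ell}{\rho_e(s)}}\cdot5k\log n
=\frac{mM}{N}\cdot5k\log n\sum_{\rho=1}^{\ell}\frac1\rho
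\le5k(1+\ln L)\log n.
\]
Step~1 makes at most $3k\log n$ queries in expectation. So Lemma~\ref{lem:trial}
holds with $Q=5k(2+\ln L)\log n$, and Theorem~\ref{thm:main} holds with
$T=O_k(\eps^{-2}\log^{k+2}n\log\log n)$ and the same $R$.

\end{document}
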